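\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ks}{\mathsf s}
\newcommand{\ka}{\mathsf a}
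\newcommand{\kc}{\mathsf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Regional fractional Burgers out of equilibrium]{The regional fractional
stochastic Burgers equation\\ out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the exclusion process with long asymmetric jumps between two reservoirs
whose densities may differ at the scale of the fluctuations. We prove that the
density fluctuation field converges either to an Ornstein--Uhlenbeck process or
to a regional fractional stochastic Burgers equation with inhomogeneous boundary
data. The boundary data are of arbitrary size and the scaling critical exponent
is included. The fluctuations of the non-equilibrium steady state converge too.
For equal reservoirs we obtain convergence in the cases left open by Cardoso and
Gon\c calves, and we identify boundary conditions that their martingale problem
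does not detect.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The macroscopic level}
The slope of a Kardar--Parisi--Zhang interface solves the stochastic Burgers
equation (SBE)
\[
\partial_tY=\partial_u^2Y+\kappa\,\partial_u(Y^2)+\partial_u\xi ,
\]
where $\xi$ is a space-time white noise. Since $Y$ is a distribution, its square
needs an interpretation. The one best suited to particle systems is that of
energy solutions, introduced in \cite{GJ14,GuJ} and shown to be unique in
\cite{GP18,GP20}. It rests on the invariance of spatial white noise. On an
interval, this invariance holds when the two boundary values agree \cite{GPS}.
When they differ, the derivations known to us go through the Cole--Hopf transform
\cite{CS,Pa,Y}, and finding the invariant measure is a substantial problem in
itself \cite{CK,DGR}.

Long jumps replace the Laplacian by an operator of order $\gamma<2$
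\cite{GJ18,Se}. The Cole--Hopf transform is then lost, and at $\gamma=3/2$ the
equation is scaling critical. Cardoso and Gon\c calves \cite{CG} derived such an
equation on $(0,1)$, driven by the regional fractional Laplacian. Gr\"afner,
Perkowski and Popat \cite{GPP} proved uniqueness of energy solutions for a class
of equations containing its homogeneous Dirichlet version. Their introduction also
describes work of Gr\"afner on non-stationary perturbations of critical equations.
A multi-species model on $\Z$ was treated recently in \cite{CCGO}. In all of these
particle systems the invariant measure is an explicit product measure.

In this article we derive the fractional equation with two arbitrary boundary
values, from a system whose invariant measure is not known explicitly. We also
construct the invariant measure of the equation as the limit of the microscopic
steady states.

\subsection{The microscopic level}
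We use the model of \cite{CG}. Particles jump on $\{1,\dots,n-1\}$ under the
exclusion rule, and all other sites of $\Z$ are reservoirs, with strength of order
$n^{-\beta}$. We treat the whole range $\beta\le\max\{0,\gamma-1\}$ in which the
reservoirs survive in the limit. It contains the whole Burgers regime. Theorems
2.17 and 2.18 of \cite{CG} concern equal reservoirs and the stationary process. We
improve them as follows.
\begin{enumerate}
\item The reservoirs have densities $b+h_\pm/\sqrt n$ with arbitrary $h_\pm\in\R$.
The initial law only needs to be contiguous to the Bernoulli measure. The steady
state is an admissible initial law, and its fluctuations converge.
\item For $\beta=0$, where \cite{CG} obtains only subsequential limits, the whole
sequence converges, in both the Gaussian and the Burgers regimes.
\item The boundary condition is Dirichlet for $0<\beta<\gamma-1$ and Robin for
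$\beta=\gamma-1>0$. This agrees with the hydrodynamics found in \cite{BCGS}.
\item For $\beta<0$ and $\gamma>3/2$ the Gaussian limit holds for stronger
asymmetries than in \cite{CG}.
\end{enumerate}
Items (2) and (3) need a notion of solution different from that of \cite{CG}. We
show in Proposition \ref{prop:nonuniq} that the Ornstein--Uhlenbeck martingale
problem used there can have several solutions.

\subsection{Strategy of the proof and final comments}
We compare the process with a product measure whose profile interpolates between
the reservoirs, as in the method of Jara and Menezes \cite{JM}. In place of
relative entropy we control the $L^2$ norm of the density. This requires an error
term, quadratic in the field, to be smaller than the Dirichlet form, although
$h_+-h_-$ is not small. We achieve this by placing all the variation of the profile
in a thin boundary layer, which is Hopf's device for the Navier--Stokes equations
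\cite{Ho}. An inequality of Hoffmann-Ostenhof type \cite{HO} transfers the
resulting smallness from one particle to the exclusion process. We combine it with
a quadratic form version of the multiscale argument of \cite{GJ14}.

The $L^2$ estimate shows that the Laplace transforms of the limiting laws have
densities of finite energy, and this property carries the boundary condition. We
then prove uniqueness in this class. Here our treatment of the Burgers term follows
the ideas of \cite{GP20,GPP}. The additional point is to handle the terms created
by the boundary data.

We do not treat $\beta>\max\{0,\gamma-1\}$, for which we refer to \cite{CG}. As
there, we require $b=1/2$ when the jumps are asymmetric, and we say nothing about
asymmetries above the Burgers scale.

\medskip
\noindent\textbf{Outline of the article.}
Section \ref{sec:results} contains the definitions and the main results, Theorems
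\ref{thm:main} and \ref{thm:ness}. Section \ref{sec:tight} proves tightness from two
estimates, which are established in Section \ref{sec:est}. Section \ref{sec:char}
identifies the limit and Section \ref{sec:ness} deals with the steady state. The
appendices collect the arguments that do not involve the particle system.

\section{Statement of results}\label{sec:results}

Throughout we fix $\gamma\in(0,2)$, $\alpha>0$, $b\in(0,1)$, $h_\pm\in\R$,
constants $c^\pm\ge0$ with $c:=(c^++c^-)/2>0$, and
\[
\beta\le\max\{0,\gamma-1\}.
\]
We put $\chi=b(1-b)$, $\ks(0)=\ka(0)=0$ and, for $z\in\Z\setminus\{0\}$,
\[
\ks(z)=\frac{c}{|z|^{1+\gamma}},\qquad
\ka(z)=\frac{c^+-c^-}{2}\,\frac{\operatorname{sgn}z}{|z|^{1+\gamma}} .
\]
For $\gamma>1$ let $m_s=\sum_{z\ge1}z\ks(z)$ and $m_a=\sum_{z\ge1}z\ka(z)$.

\subsection{Stochastic partial differential equations}

\subsubsection{The space of test functions}
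If $\beta=\gamma-1>0$, let $\cS=C^\infty([0,1])$. Otherwise let $\cS$ consist of the
functions in $C^\infty([0,1])$ that vanish at $0$ and $1$ with all their
derivatives. Both are nuclear Fr\'echet spaces. We write $\langle\cdot,\cdot\rangle$
for the inner product of $L^2=L^2(0,1)$, and $\mu$ for the law on $\cS'$ of white
noise with variance $\chi$.

\subsubsection{Fractional operators and quadratic forms}
The regional fractional Laplacian and its form are
\[
\LL f(u)=c\ \mathrm{p.v.}\!\int_0^1\frac{f(v)-f(u)}{|v-u|^{1+\gamma}}\,dv,\qquad
\fe_0(f)=\frac c2\iint_{(0,1)^2}\frac{(f(v)-f(u))^2}{|v-u|^{1+\gamma}}\,du\,dv .
\]
Let $r^-(u)=c\gamma^{-1}u^{-\gamma}$, $r^+(u)=r^-(1-u)$ and $V=r^-+r^+$. We define a
form $\fe$ with domain $\cV$ by the following table.
\[
\begin{array}{l|l|l}
 &\fe(f)&\cV\\ \hline
\beta<0&\alpha\int Vf^2&\{f\in L^2:\fe(f)<\infty\}\\
\beta=0&\fe_0(f)+\alpha\int Vf^2&\{f\in L^2:\fe(f)<\infty\}\\
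0<\beta<\gamma-1&\fe_0(f)&\{f\in H^{\gamma/2}(0,1):f(0)=f(1)=0\}\\
\beta=\gamma-1>0&\fe_0(f)+\alpha m_s\big(f(0)^2+f(1)^2\big)&H^{\gamma/2}(0,1)
\end{array}
\]
We use these standard facts on Sobolev spaces \cite[Chapter 3]{McL}. In each case
$(\cV,\fe)$ is a Hilbert space, it embeds continuously in $L^2$, and $\cS$ is dense
in it. In the second and third cases, extension by zero identifies $\cV$ with
$\{f\in H^{\gamma/2}(\R):\operatorname{supp}f\subset[0,1]\}$, with equivalent norms.
Let $A$ be the self-adjoint operator associated with $\fe$. On $C_c^\infty(0,1)$ it
acts as $Af=-\one_{\beta\ge0}\LL f+\one_{\beta\le0}\alpha Vf$.

Let $D$ be the Malliavin derivative \cite{Nu}, normalised by $DZ(f)=f$, so that
$E_\mu[FZ(f)]=\chi E_\mu\langle DF,f\rangle$. We set
\[
\cH=\{U\in L^2(\mu):DU\in L^2(\mu;\cV)\},\qquad \cE(U,v)=\chi E_\mu[\fe(DU,Dv)],
\qquad \cE(U)=\cE(U,U).
\]
Forms are extended bilinearly to complex functions.

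\subsubsection{Martingale problems}
Let $\kappa\in\R$. We allow $\kappa\ne0$ only if $\gamma\ge3/2$ and
$0\le\beta<\gamma-1$. In that case the equation is formally
\begin{equation}\label{eq:Y}
\begin{split}
&\partial_tY=\LL Y+\one_{\beta=0}\,\alpha\big[r^-(h_--Y)+r^+(h_+-Y)\big]
+\kappa\,\partial_u(Y^2)+\sqrt{2\chi A}\,\xi,\\
&Y(t,0)=h_-,\qquad Y(t,1)=h_+ .
\end{split}
\end{equation}
To remove the boundary data, fix a smooth nondecreasing $\phi$ that equals $0$ on
$(-\infty,1]$ and $1$ on $[2,\infty)$, and let
\[
h(u)=h_-+(h_+-h_-)\phi(u/\sigma),\qquad u\in\R .
\]
The width $\sigma\in(0,1/8]$ depends only on the parameters. It is chosen small
enough for Propositions \ref{prop:uniq} and \ref{prop:energy}. In all regimes, the
equation for $Z=Y-h$ is
\begin{equation}\label{eq:Z}
\partial_tZ=-AZ+g+\kappa\,\partial_u(2hZ+Z^2)+\sqrt{2\chi A}\,\xi,
\end{equation}
where $g$ is the bounded function
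\[
g=\one_{\beta\ge0}\LL h+\one_{\beta\le0}\,\alpha\big[r^-(h_--h)+r^+(h_+-h)\big]
+\kappa(h^2)'.
\]
For $\delta\le1/4$, let $\iota_\delta(u,\cdot)$ be the uniform density on
$(u,u+\delta]$ if $u\le1/2$, and on $[u-\delta,u)$ otherwise. Let $\cQ_\delta(f)$ be
the double Wiener integral, with respect to $Z$, of $f'(u)\iota_\delta(u,v)$. It
regularises $\int f'Z^2$. For $f\in\cS$ put $\Psi_f=e^{iZ(f)}$. The formal generator
of \eqref{eq:Z}, applied to $\Psi_f$ and integrated against $U\in\cH$, is
\begin{equation}\label{eq:B}
\fB(U,\Psi_f)=-\cE(U,\Psi_f)+iE_\mu\big[U\Psi_f\big(\langle g,f\rangle-2\kappa Z(hf')\big)\big]
-i\kappa\lim_{\delta\to0}E_\mu[U\Psi_f\cQ_\delta(f)].
\end{equation}
The last term is absent if $\kappa=0$. Appendix \ref{app:uniq} shows that the limit
exists and that $\fB(\cdot,\Psi_f)$ is continuous on $\cH$.

\begin{definition}\label{def:sol}
A continuous $\cS'$-valued process $(Z_t)_{t\ge0}$ is a \emph{finite energy
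solution} of \eqref{eq:Z} if there is $\lambda_0>0$ with the following property.
Let $s\ge0$ and $\lambda>\lambda_0$, and let $\Xi$ be a bounded measurable function
of $(Z_t)_{t\le s}$. Then the signed measure
$\int_s^\infty e^{-\lambda(t-s)}\EE[\Xi\,\one_{\{Z_t\in\cdot\}}]\,dt$ has a density
$U\in\cH$ with respect to $\mu$, and
\begin{equation}\label{eq:res}
\lambda E_\mu[U\Psi_f]-\fB(U,\Psi_f)=\EE[\Xi\,\Psi_f(Z_s)]\qquad\text{for all }f\in\cS.
\end{equation}
\end{definition}

Equation \eqref{eq:res} is the Laplace transform of the martingale problem. The
requirement $U\in\cH$ takes the place of the energy estimate. The next result is
proved in Appendix \ref{app:uniq}.

\begin{prop}\label{prop:uniq}
If $\sigma$ is small enough, then two finite energy solutions with the same initial
law have the same law, and each of them is a Markov process.
\end{prop}

For comparison, let $\gamma\in(1,2)$ and $0\le\beta\le\gamma-1$. The test functions
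of \cite{CG} form the space $\cS_{\rm CG}$ of $f\in C^\infty([0,1])$ with
$f(0)=f(1)=0$, and also $f'(0)=f'(1)=0$ if $\gamma\ge3/2$. Put
$A_0f=-\LL f+\one_{\beta=0}\alpha Vf$ on $\cS_{\rm CG}$. With our signs and constants,
\cite[Definition 2.10]{CG} asks for a process with white noise marginals such that,
for $f\in\cS_{\rm CG}$,
\begin{equation}\label{eq:CG}
Z_t(f)-Z_0(f)+\int_0^tZ_s(A_0f)\,ds\quad
\text{is a martingale with bracket }2\chi t\langle f,A_0f\rangle .
\end{equation}

\begin{prop}\label{prop:nonuniq}
Let $\gamma\in(1,2)$. If $0<\beta\le\gamma-1$, or if $\beta=0$ and $\alpha=1$, then
\eqref{eq:CG} has stationary solutions with different laws.
\end{prop}

The proof is in Appendix \ref{app:nonuniq}. Thus \cite[Proposition 2.11]{CG} does not
hold for $0<\beta\le\gamma-1$, and the uniqueness question in
\cite[Remark 2.12]{CG} has in general a negative answer.

\subsection{The microscopic model}
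Let $\Lambda_n=\{1,\dots,n-1\}$. Fix $\alpha_a>0$ and $\beta_a\ge\max\{0,\beta\}$.
The time scale and the size of the asymmetry are
\[
\Theta=n^{\gamma+\min\{\beta,0\}},\qquad
\varepsilon_n=\alpha_an^{r_a},\qquad r_a=\gamma+\min\{\beta,0\}-\beta_a\le\gamma .
\]
For $x,y\in\Z$, not both outside $\Lambda_n$, let
\[
q(x,y)=q^s(x,y)+\varepsilon_n\ka(y-x),\qquad
q^s(x,y)=\begin{cases}\Theta\,\ks(y-x),&x,y\in\Lambda_n,\\
\alpha n^{-\beta}\Theta\,\ks(y-x),&\text{otherwise.}\end{cases}
\]
We assume that $q\ge0$ for large $n$. Extend $\eta\in\{0,1\}^{\Lambda_n}$ to $\Z$ by
$\eta_y=b+h_-/\sqrt n$ for $y\le0$ and $\eta_y=b+h_+/\sqrt n$ for $y\ge n$. A particle
moves from $x$ to $y$ at rate $q(x,y)\eta_x(1-\eta_y)$, and the values outside
$\Lambda_n$ never change. We denote the generator by $L_n$ and the process by
$\eta^n(t)$. For $h_\pm=0$ this is the accelerated process of \cite{CG}.

\subsubsection{Reference measures and fluctuation fields}
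For a function $f$ of a real variable we write $f_x=f(x/n)$. Let
$\rho_x=b+h_x/\sqrt n$ and $\zeta_x=\eta_x-\rho_x$, so that $\zeta$ vanishes outside
$\Lambda_n$. Let $\nu$ and $\nu_b^n$ be the Bernoulli product measures with densities
$\rho_x$ and $b$. Unless specified, sums run over $\Lambda_n$. The fluctuation fields
are
\[
Y^n(f)=\frac1{\sqrt n}\sum_xf_x(\eta_x-b),\qquad
Z^n(f)=\frac1{\sqrt n}\sum_xf_x\zeta_x ,
\]
and $Y^n_t$, $Z^n_t$ are their values at $\eta^n(t)$. The difference $Y^n-Z^n$ is
deterministic and tends to $h$, so we state the results for $Z^n$.

\begin{hyp}
(H1) holds if $c^+=c^-$, or if $b=1/2$ and $r_a<\max\{1,r_*\}$, where
\[
r_*=\frac32+\frac{\min\{\beta,0\}}{2\gamma}.
\]
In this case we set $\kappa=0$.
\end{hyp}

\begin{hyp}
(H2) holds if $c^+\ne c^-$, $b=1/2$, $\beta\ge0$ and $r_a=3/2$. In this case we set
$\kappa=2\alpha_am_a$.
\end{hyp}

Note that (H2) forces $\gamma\ge3/2$ and $\beta\le\gamma-3/2$. For $\beta<0$ and
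$r_a\ge1$, which forces $\gamma>1$, the condition in \cite{CG} is
$r_a\le3/2+\beta/2$. This is more restrictive than $r_a<r_*$.

\subsection{Main results}
Recall that $(\mu_n)$ is \emph{contiguous} to $(\nu_b^n)$ if $\nu_b^n(B_n)\to0$
implies $\mu_n(B_n)\to0$. Bounded relative entropy is sufficient.

\begin{thm}\label{thm:main}
Assume {\rm(H1)} or {\rm(H2)}. Equation \eqref{eq:Z} has a unique finite energy
solution with initial law $\mu$. Denote its law by $\PP_\mu$. Let $\eta^n$ start from
laws $\mu_n$ contiguous to $\nu_b^n$, and suppose that $Z_0^n$ converges in
distribution to a law $\fm$. Then $\fm\ll\mu$, and $Z^n$ converges in distribution in
$D([0,\infty),\cS')$ to the Markov process with law
\[
\PP_\fm=\frac{d\fm}{d\mu}(Z_0)\,\PP_\mu .
\]
Under $\PP_\fm$, for every $f\in C_c^\infty(0,1)$, the process
\begin{equation}\label{eq:path}
Z_t(f)-Z_0(f)+\int_0^t\big[Z_s(Af+2\kappa hf')-\langle g,f\rangle\big]ds
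+\kappa\lim_{\delta\to0}\int_0^t\cQ_\delta(f)(Z_s)\,ds
\end{equation}
is a Brownian motion with variance $2\chi\fe(f)t$. The limit is taken in probability.
\end{thm}

\begin{cor}\label{cor:eq}
Let $h_\pm=0$ and $\mu_n=\nu_b^n$. Under {\rm(H2)} the whole sequence $Y^n$ converges,
including for $\beta=0$. Under {\rm(H1)} it converges to the centred Gaussian process
with covariance $\chi\langle f_1,e^{-|t-s|A}f_2\rangle$.
\end{cor}

Every site can be filled and emptied by the reservoirs, so $\eta^n$ has a unique
invariant measure $\pi_n$.

\begin{thm}\label{thm:ness}
Assume {\rm(H1)} or {\rm(H2)}, and that $q\ge c_0q^s$ for some $c_0>0$ and all large
$n$. There is exactly one probability measure $\pi\ll\mu$ such that $Z_t$ has law
$\pi$ under $\PP_\pi$ for every $t$. Its density belongs to $L^2(\mu)$ and is
positive $\mu$-a.e. If $\eta^n$ starts from $\pi_n$, then $Z^n_0$ converges in
distribution to $\pi$ and $Z^n$ converges in distribution to $\PP_\pi$.
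\end{thm}

The extra assumption on $q$ is automatic if $\beta_a>\max\{0,\beta\}$.

\section{Tightness of the sequence of density fluctuation fields}\label{sec:tight}

Until Subsection \ref{sub:end} we assume that $d\mu_n/d\nu$ is bounded in $L^2(\nu)$.
All statements are for large $n$. Implicit constants may depend on the parameters,
on $h$, on the test functions and on a time horizon, but not on $n$.

\subsection{Notation and integration by parts}
We write $E$ and $\|\cdot\|$ for the expectation and the $L^2$ norm under $\nu$, and
$\chi_x=\rho_x(1-\rho_x)$. Given $x\ne y$, let $F^{ij}$ be $F$ evaluated at
$\eta_x=i$, $\eta_y=j$. Put
\[
\partial_{xy}F=F^{10}-F^{01},\qquad
\partial_xF=F|_{\eta_x=1}-F|_{\eta_x=0},\qquad
d_x=\|\partial_xF\|,\qquad \cN(F)=\sum_xd_x^2 .
\]
With $V_n(x)=\sum_{y\notin\Lambda_n}q^s(x,y)$, define
\begin{align*}
\cD(F)&=\chi\Big[\Theta\sum_{x<y}\ks(y-x)\|\partial_{xy}F\|^2+\sum_xV_n(x)d_x^2\Big],\\
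\fe_n(\varphi)&=\frac\Theta n\sum_{x<y}\ks(y-x)(\varphi_x-\varphi_y)^2
+\frac1n\sum_xV_n(x)\varphi_x^2 .
\end{align*}
Let $A_n$ be the operator associated with $\fe_n$ for the inner product
$\langle\varphi,\psi\rangle_n=n^{-1}\sum_x\varphi_x\psi_x$. Lemma \ref{lem:one}
collects the properties of $\fe_n$. In particular $\fe_n(f)\to\fe(f)$ for $f\in\cS$.
We identify functions on $\Lambda_n$ with step functions on $(0,1)$.

Let $\kc(\eta,\eta')$ be the transition rates and
$\Gamma(F)(\eta)=\sum_{\eta'}\kc(\eta,\eta')(F(\eta')-F(\eta))^2$. We have $q\ge0$,
$q(x,y)+q(y,x)=2q^s(x,y)$, and $\rho\to b$ uniformly. Hence, uniformly in $F$,
\begin{equation}\label{eq:Gamma}
E[\Gamma(F)]=(2+o(1))\cD(F).
\end{equation}

We use three elementary facts repeatedly. First, $|\rho_x-\rho_y|\lesssim n^{-3/2}|x-y|$.
Second, freezing two coordinates of a nonnegative function increases its
expectation by at most a constant factor. Third, on polynomials in $\zeta$ of bounded
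degree all $L^p(\nu)$ norms with $2\le p<\infty$ are comparable, by Bonami's
inequality \cite{OD}.

Direct computation gives $E[H\zeta_x]=\chi_xE[\partial_xH]$ and
\[
E[H(\zeta_x-\zeta_y)]=\rho_x(1-\rho_y)E[\partial_{xy}H]+(\rho_x-\rho_y)E[H^{01}-H].
\]
Therefore, if $X$ does not depend on $\eta_x$ and $\eta_y$,
\begin{equation}\label{eq:ibp}
|E[FF'X(\zeta_x-\zeta_y)]|\lesssim\|\partial_{xy}F\|\,\|XF'\|+\|\partial_{xy}F'\|\,\|XF\|
+n^{-3/2}|x-y|\,\|F\|\,\|XF'\| .
\end{equation}
Take $X=1$ and $\psi_x=\sqrt n\,E[FF'\zeta_x]$. Since
$\Theta n^{-3}\sum_{x,y}\ks(y-x)|x-y|^2\lesssim1$, we get
\begin{equation}\label{eq:psi}
\begin{gathered}
E[FF'Z^n(A_nf)]=\fe_n(\psi,f),\\
\fe_n(\psi)\lesssim\cD(F)\|F'\|^2+\cD(F')\|F\|^2+\|F\|^2\|F'\|^2 .
\end{gathered}
\end{equation}

For a function $W$ of $\eta$ and $\tau\in(0,1]$, define
\[
\tn W_\tau=\sup_{F\neq0}\frac{|E[F^2W]|}{\cD(F)+\tau^{-1}\|F\|^2},\qquad \tn W=\tn W_1 .
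\]
Using $F+t$ and $F-t$ with $t^2=\cD(F)+\|F\|^2$ gives
\begin{equation}\label{eq:pol}
|E[FW]|\le\tn W\,\big(\cD(F)+\|F\|^2\big)^{1/2}.
\end{equation}
We call a sequence $W_n$ \emph{negligible} if $\tn{W_n}\le n^{-a}$ and
$\|W_n\|_\infty\le n^C$ for some $a,C>0$. For example, for $f\in\cS$,
\begin{equation}\label{eq:bdry}
W_n=\frac1n\sum_xv_x\zeta_x\quad\text{with }|v_x|\lesssim V_n(x)|f_x|\quad\text{is negligible.}
\end{equation}
Indeed,
$|E[F^2W_n]|\lesssim n^{-1}\sum_xV_n(x)|f_x|d_x\|F\|\lesssim n^{-1/2}\fe_n(f)^{1/2}\cD(F)^{1/2}\|F\|$.

\subsection{Decomposition of the drift}
For a kernel $w$ that vanishes on the diagonal, put
\[
Q(w)=\sum_{x,y}w(x,y)\zeta_x\zeta_y,\qquad \|w\|_2^2=\sum_{x,y}w(x,y)^2 .
\]
We have
\[
L_n\eta_x=\sum_{y\in\Z}\big[q^s(x,y)(\eta_y-\eta_x)
+\varepsilon_n\ka(x-y)(\eta_x+\eta_y-2\eta_x\eta_y)\big].
\]
Either $\ka=0$ or $b=1/2$. In the latter case
$\eta_x+\eta_y-2\eta_x\eta_y=\frac12-2(\zeta_x+h_x/\sqrt n)(\zeta_y+h_y/\sqrt n)$.
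Since $\sum_{z\in\Z}\ka(z)=0$, we obtain for $f\in\cS$
\begin{equation}\label{eq:drift}
L_nZ^n(f)=-Z^n(A_nf)+\langle g_n,f\rangle_n+Z^n(k_n)+R_n+Q(w_f),
\end{equation}
where
\begin{align*}
g_n(x)&=\sum_{y\in\Z}q^s(x,y)(h_y-h_x)
+\frac{2\varepsilon_n}{\sqrt n}\,h_x\sum_{y\in\Z}\ka(y-x)(h_y-h_x),\\
k_n(x)&=-\frac{2\varepsilon_n}{\sqrt n}\sum_{y}\ka(y-x)h_y(f_y-f_x),\\
R_n&=\frac{2\varepsilon_n}{n}\sum_xf_x\zeta_x\sum_{y\notin\Lambda_n}\ka(y-x)h_y,\\
w_f(x,y)&=-\frac{2\varepsilon_n}{\sqrt n}\,\ka(y-x)(f_y-f_x)\one_{x<y}.
\end{align*}
The term $R_n$ is negligible by \eqref{eq:bdry}, because
$\varepsilon_n|\ka(y-x)|\le q^s(x,y)$.

Let $\kappa_n=\varepsilon_nn^{-3/2}\one_{c^+\ne c^-}$. Then
$|w_f(x,y)|\lesssim\kappa_n|x-y|^{-\gamma}$. Also $k_n$ and the second term of $g_n$ are
$O(\kappa_n\sum_{z=1}^nz^{-\gamma})$. This is $o(1)$ under (H1) and $O(1)$ under (H2).

In the first term of $g_n$, a site $y\notin\Lambda_n$ contributes only if
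$|x-y|\ge\sigma n$. Moreover $n^\gamma\sum_{z\in\Z}\ks(z)(h_{x+z}-h_x)$ is bounded, by
pairing $z$ with $-z$. Riemann sums and dominated convergence now show that $g_n$ and
$k_n$ are uniformly bounded and that
\begin{equation}\label{eq:gk}
g_n\to g,\qquad k_n\to-2\kappa hf'\qquad\text{in }L^2 .
\end{equation}

\subsection{The main estimates}
For $1\le\ell\le n/4$, let $I_\ell(x)=\{x+1,\dots,x+\ell\}$ if $x\le n/2$, and
$I_\ell(x)=\{x-\ell,\dots,x-1\}$ otherwise. Define
\[
w^\ell(x,y)=w(x,y)\one_{|x-y|>\ell}+\frac{\one_{y\in I_\ell(x)}}{\ell}\sum_{|z-x|\le\ell}w(x,z).
\]
The next two results are proved in Section \ref{sec:est}. The first is a second-order
Boltzmann--Gibbs principle.

\begin{prop}\label{prop:BG}
Suppose that $|w(x,y)|\lesssim\kappa_n|x-y|^{-\gamma}$. Under {\rm(H1)}, $Q(w)$ is
negligible. Under {\rm(H2)}, for $1\le\ell\le n/4$,
\[
\tn{Q(w)-Q(w^\ell)}\lesssim(\ell/n)^{(\gamma-1)/2},\qquad \|w^\ell\|_2^2\lesssim n/\ell .
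\]
\end{prop}

\begin{prop}\label{prop:energy}
If $\sigma$ is small enough, there is $C_0$ such that, for all $F$,
\[
E[FL_nF]\le-\tfrac12\cD(F)+C_0\|F\|^2 .
\]
Moreover $\tn{L_n^*1}\lesssim1$, where $L_n^*$ is the adjoint of $L_n$ in $L^2(\nu)$.
\end{prop}

In particular the density $p^n_t$ of $\eta^n(t)$ with respect to $\nu$ satisfies
$\|p^n_t\|\lesssim e^{C_0t}$.

\begin{lem}\label{lem:time}
For $1\le p<\infty$, $0\le s<t\le T$ and $\tau=t-s\le1$,
\[
\Big\|\int_s^tW(\eta^n(t'))\,dt'\Big\|_{L^p(\PP)}\lesssim
\min\big\{\tn W_\tau,\ \tau\|W\|_{L^{2p}(\nu)}\big\}.
\]
\end{lem}

\begin{proof}
The second bound follows from the Minkowski and Cauchy--Schwarz inequalities. For
the first, let $|\theta|=1/(2\tn W_\tau)$. By Proposition \ref{prop:energy},
$E[F(L_n+\theta W)F]\le(C_0+1/(2\tau))\|F\|^2$. The Feynman--Kac formula gives
\[
\EE\exp\Big(\theta\int_s^tW(\eta^n(t'))\,dt'\Big)
=E\big[p^n_s\,e^{\tau(L_n+\theta W)}1\big]\le\|p^n_s\|e^{C_0+1/2}.
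\]
Using both signs of $\theta$ bounds all the moments.
\end{proof}

\subsection{Conclusion}
\begin{prop}\label{prop:tight}
The sequence $(Z^n)$ is tight in $D([0,\infty),\cS')$, and its limit points are
continuous.
\end{prop}

\begin{proof}
By Mitoma's criterion \cite{Mi} it suffices to consider $Z^n(f)$ for fixed $f\in\cS$.
The initial values are tight. The Dynkin martingale has jumps of size $O(n^{-1/2})$.
Its bracket grows at rate $\Gamma(Z^n(f))\lesssim\fe_n(f)\lesssim1$. It is therefore
tight, with continuous limits.

We show that each term of \eqref{eq:drift}, integrated over an interval of length
$\tau\le1$, has $L^p$ norm $O(\tau^{a'})$ for every $p$, with $a'>0$ independent of
$p$. Kolmogorov's criterion then applies. We use Lemma \ref{lem:time} in each case.
\begin{itemize}
\item By \eqref{eq:psi} with $F'=F$, we have $\tn{Z^n(A_nf)}_\tau\lesssim\tau^{1/2}$.
\item The term $\langle g_n,f\rangle_n+Z^n(k_n)$ is bounded in every $L^p(\nu)$.
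\item A negligible term contributes $\min\{n^{-a},\tau n^C\}\le\tau^{a/(a+C)}$. This
covers $R_n$, and also $Q(w_f)$ under (H1).
\item Under (H2), let $\ell=\lfloor n\tau^{1/\gamma}/4\rfloor$. If $\ell\ge1$,
Proposition \ref{prop:BG} bounds the contribution of $Q(w_f)$ by a constant times
$\tau^{(\gamma-1)/(2\gamma)}+\tau^{1-1/(2\gamma)}$. If $\ell=0$, we use
$\tau\|w_f\|_2\lesssim\tau\sqrt n\lesssim\tau^{1-1/(2\gamma)}$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Propositions \ref{prop:BG} and \ref{prop:energy}}\label{sec:est}

\subsection{Three lemmas}
The first lemma transfers one-particle inequalities to $\cD$.

\begin{lem}\label{lem:HO}
We have $\cN(F)\lesssim\cD(F)$. Under {\rm(H2)} there is $C_1$, independent of
$\sigma$, such that
\[
\max_{x\le3\sigma n}n\,d_x^2\le C_1(\sigma^{\gamma-1}+o(1))\cD(F).
\]
\end{lem}

\begin{proof}
For $j\in\{0,1\}$ we have
$\partial_xF|_{\eta_y=j}-\partial_yF|_{\eta_x=j}=\partial_{xy}F$. In $d_x$ the variable
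$j$ is Bernoulli with parameter $\rho_y$, while in $d_y$ it has parameter $\rho_x$.
The triangle inequality gives
\[
|d_x-d_y|\le\|\partial_{xy}F\|+C|\rho_x-\rho_y|d_y .
\]
Hence $\varphi_x=\sqrt n\,d_x$ satisfies
$\fe_n(\varphi)\le2\chi^{-1}\cD(F)+Cn^{-1}\cN(F)$. By Lemma \ref{lem:one}(a),
$\cN(F)=\langle\varphi,\varphi\rangle_n\lesssim\fe_n(\varphi)$. For large $n$ we can
absorb the last term, and get $\fe_n(\varphi)\le3\chi^{-1}\cD(F)$. This proves the
first claim. The second follows from the pointwise bounds in Lemma
\ref{lem:one}(a), since $\beta<\gamma-1$ under (H2).
\end{proof}

\begin{lem}\label{lem:crude}
With constants depending only on $b$,
\begin{align}
\Big\|F\sum_yv_y\zeta_y\Big\|&\lesssim\Big(\sum_yv_y^2\Big)^{1/2}\|F\|+\sum_y|v_y|d_y,
\label{eq:lin}\\
|E[F^2Q(w)]|&\lesssim\|w\|_2\,\|F\|\,\cN(F)^{1/2}+\sum_{x,y}|w(x,y)|d_xd_y .
\label{eq:quad}
\end{align}
Consequently $\tn{Q(w)}\lesssim\|w\|_2$.
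\end{lem}

\begin{proof}
Let $E_y$ denote the average over $\eta_y$. Then
$\zeta_yF=\zeta_yE_yF+\zeta_y^2\partial_yF$, and the last term has norm at most $d_y$.
For $y\ne z$,
\[
|E[\zeta_yE_yF\cdot\zeta_zE_zF]|=\chi_y\chi_z|E[E_y\partial_zF\cdot E_z\partial_yF]|\le d_yd_z .
\]
Expanding $\|\sum_yv_y\zeta_yE_yF\|^2$ gives \eqref{eq:lin}.

Next, $X_x=\sum_yw(x,y)\zeta_y$ does not depend on $\eta_x$. So
$|E[F^2\zeta_xX_x]|=\chi_x|E[X_x\partial_x(F^2)]|\lesssim d_x\|X_xF\|$. Apply
\eqref{eq:lin} and sum over $x$ to get \eqref{eq:quad}. The last claim follows from the
Cauchy--Schwarz inequality and Lemma \ref{lem:HO}.
\end{proof}

\begin{lem}\label{lem:step}
Let $1\le\ell\le n/4$. Suppose that $|K(x,y)|\le\ell^{-1}\one_{0<|x-y|\le\ell}$ and that
$\sum_yK(x,y)=0$ for every $x$. Then $\tn{Q(K)}\lesssim(n\ell^{\gamma-1}/\Theta)^{1/2}$.
\end{lem}

\begin{proof}
Since the rows of $K$ sum to zero,
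\[
Q(K)=\sum_{y\ne z}(\zeta_y-\zeta_z)X_{yz},\qquad
X_{yz}=\frac1\ell\sum_xK(x,y)\one_{z\in I_\ell(x)}\zeta_x .
\]
The function $X_{yz}$ does not depend on $\eta_y$ or $\eta_z$, and it vanishes unless
$|y-z|\le2\ell$. By \eqref{eq:lin},
$\|X_{yz}F\|^2\lesssim\ell^{-3}(\|F\|^2+\sum_{|x-y|\le\ell}d_x^2)$. With Lemma
\ref{lem:HO} this gives
\[
\sum_{y,z}\|X_{yz}F\|^2\lesssim\ell^{-2}\big(n\|F\|^2+\ell\cN(F)\big)
\lesssim n\ell^{-2}\big(\cD(F)+\|F\|^2\big).
\]
We also have
\[
\sum_{0<|y-z|\le2\ell}\|\partial_{yz}F\|^2\lesssim\frac{\ell^{1+\gamma}}\Theta\,\cD(F),
\qquad \sum_{|y-z|\le2\ell}\frac{|y-z|^2}{n^3}\lesssim\frac{\ell^3}{n^2}.
\]
By \eqref{eq:ibp} and the Cauchy--Schwarz inequality,
$\tn{Q(K)}\lesssim(n\ell^{\gamma-1}/\Theta)^{1/2}+(\ell/n)^{1/2}$. Finally
$\ell/n\le(\ell/n)^{\gamma-1}\le n\ell^{\gamma-1}/\Theta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:BG}}
We may assume that $c^+\ne c^-$. The bound $\|Q(w)\|_\infty\le n^C$ is clear.

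\subsubsection{The case $r_a<1$}
Since $r_a\le\gamma$,
\[
\|w\|_2^2\lesssim n^{2r_a-2}\sum_{z=1}^nz^{-2\gamma}\lesssim(n^{2r_a-2}+n^{-1})\log n .
\]
So $Q(w)$ is negligible by Lemma \ref{lem:crude}.

\subsubsection{The case $r_a\ge1$}
Now $\gamma\ge1$ and $\Theta\ge n$. Let $M=\sum_{z=1}^nz^{-\gamma}$, and let
$\ell_j=\lceil2^{-j}\ell\rceil$ for $j=0,1,\dots$ until the value $1$ is reached. The
kernel $w^{\ell_{j+1}}-w^{\ell_j}$ has zero row sums, vanishes for $|x-y|>\ell_j$, and
is $O(\kappa_nM/\ell_j)$. The kernel $w-w^1$ has the same properties at scale $1$.
Lemma \ref{lem:step} and the definition of $w^\ell$ give
\begin{equation}\label{eq:tele}
\tn{Q(w)-Q(w^\ell)}\lesssim\kappa_nM\sum_j\Big(\frac{n\ell_j^{\gamma-1}}\Theta\Big)^{1/2},
\qquad \|w^\ell\|_2\lesssim\kappa_nM\Big(\frac n\ell\Big)^{1/2}.
\end{equation}
Under (H2), $\kappa_n$ and $M$ are bounded, $\Theta=n^\gamma$, and the sum is geometric.
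This proves the claim in that case. Under (H1), take
$\ell=\lfloor\Theta^{1/\gamma}/4\rfloor$. Then \eqref{eq:tele} and Lemma
\ref{lem:crude} give
\[
\tn{Q(w)}\lesssim\kappa_n(n/\ell)^{1/2}(\log n)^2\lesssim n^{r_a-r_*}(\log n)^2 ,
\]
and $r_a<r_*$. \qed

\subsection{Proof of Proposition \ref{prop:energy}}
We have $2E[FL_nF]=E[F^2L_n^*1]-E[\Gamma(F)]$. By \eqref{eq:Gamma}, both claims follow
from
\begin{equation}\label{eq:goal}
|E[F^2L_n^*1]|\le\tfrac12\cD(F)+C\|F\|^2 .
\end{equation}
We compute $L_n^*1$ as in \cite{JM}. Let $\omega_x=\zeta_x/\chi_x$, which vanishes
outside $\Lambda_n$. The jumps from $x$ to $y$ contribute
\[
q(x,y)\rho_x(1-\rho_y)\big[\omega_y-\omega_x+(\rho_y-\rho_x)\omega_x\omega_y\big].
\]
The total coefficient of $\omega_x$ is $E[L_n\eta_x]=n^{-1/2}g_n(x)$. Hence
\[
L_n^*1=\frac1{\sqrt n}\sum_xg_n(x)\omega_x+Q(w_1)+Q(w_2),
\]
where the kernels are supported on $x<y$ and are given there by
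\[
w_1(x,y)=-\frac{\Theta\,\ks(y-x)(\rho_y-\rho_x)^2}{\chi_x\chi_y},\qquad
w_2(x,y)=\frac{\varepsilon_n\ka(y-x)(\rho_y-\rho_x)(\rho_x+\rho_y-2\rho_x\rho_y)}{\chi_x\chi_y}.
\]
As $g_n$ is bounded, the linear term contributes $O(\|F\|\cN(F)^{1/2})$. Next,
$\|w_1\|_2^2\lesssim n^{2\gamma-5}\sum_{z=1}^nz^{2-2\gamma}\to0$, so $\tn{Q(w_1)}\to0$.
Finally,
\[
|w_2(x,y)|\le C_2\,\kappa_n\sigma^{-1}|x-y|^{-\gamma}\one_{x<2\sigma n},
\]
with $C_2$ independent of $\sigma$. Under (H1), $Q(w_2)$ is negligible, and
\eqref{eq:goal} follows from Lemma \ref{lem:HO} and Young's inequality.

Assume (H2), and let $\ell=\lfloor\delta n\rfloor$ with $0<\delta\le\sigma$. By
Proposition \ref{prop:BG},
\[
\tn{Q(w_2)-Q(w_2^\ell)}\le C(\sigma)\delta^{(\gamma-1)/2},\qquad
\|w_2^\ell\|_2\le C(\sigma,\delta).
\]
We apply \eqref{eq:quad} to $w_2^\ell$. The averaged part of this kernel is supported
in $[1,3\sigma n]^2$, and its absolute row and column sums are at most $C\sigma^{-1}$.
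For the part with $|x-y|>\ell$, these sums are at most $C\sigma^{-1}\ell^{1-\gamma}$.
By Lemma \ref{lem:HO},
\[
\sum_{x,y}|w_2^\ell(x,y)|d_xd_y\le\frac C\sigma\sum_{x\le3\sigma n}d_x^2+o(1)\cN(F)
\le C_3(\sigma^{\gamma-1}+o(1))\cD(F),
\]
with $C_3$ independent of $\sigma$ and $\delta$. Altogether,
\[
|E[F^2L_n^*1]|\le\big(C_4\sigma^{\gamma-1}+C(\sigma)\delta^{(\gamma-1)/2}+o(1)\big)
\big(\cD(F)+\|F\|^2\big)+C(\sigma,\delta)\|F\|\,\cD(F)^{1/2},
\]
with $C_4$ independent of $\sigma$ and $\delta$. Choose first $\sigma$ and then $\delta$
small, and apply Young's inequality. This proves \eqref{eq:goal}. \qed

\section{Characterization of the limit points}\label{sec:char}

Let $Z$ be the limit of $Z^n$ along a subsequence. We verify Definition
\ref{def:sol}. Fix $s\ge0$ and $\lambda>C_0$. Suppose first that $\Xi$ is a bounded
continuous function of finitely many variables $Z_{s_j}(f_j)$ with $s_j\le s$.

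Let $u_n$ be the density of $\EE[\Xi(Z^n)\one_{\{\eta^n(s)\in\cdot\}}]$ with respect to
$\nu$, so that $|u_n|\le\|\Xi\|_\infty p^n_s$. By the Markov property,
$U_n=(\lambda-L_n^*)^{-1}u_n$ is the density of the microscopic version of the measure
in Definition \ref{def:sol}. Multiply $(\lambda-L_n^*)U_n=u_n$ by $U_n$ and use
Proposition \ref{prop:energy}. This gives
\begin{equation}\label{eq:Un}
\|U_n\|^2+\cD(U_n)\lesssim\|\Xi\|_\infty^2 .
\end{equation}
Under $\nu$ the field $Z^n$ converges to $\mu$, with all moments. By \eqref{eq:Un}, the
measure in Definition \ref{def:sol} therefore has a density $U\in L^2(\mu)$, and
\begin{equation}\label{eq:weak}
E[U_n\Phi(Z^n)]\to E_\mu[U\Phi]
\end{equation}
for all continuous cylinder functions $\Phi$ of polynomial growth.

If $\Phi$ is bounded, we may also insert in \eqref{eq:weak} a factor $Z^n(k^n)$ with
$k^n\to k$ in $L^2$, or a factor $Q(w^n)$ with $nw^n\to K$ in $L^2((0,1)^2)$. In the
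limit these become the Wiener integrals of $k$ and $K$. To see this, approximate $k$
by smooth functions and $K$ by finite sums of smooth products, and use
$\|Q(w)\|\lesssim\|w\|_2$ and $n^{-1}\sum_xf_x\zeta_x^2\to\chi\int f$ in $L^2(\nu)$.

\subsection{Finiteness of the energy}
\begin{lem}\label{lem:liminf}
We have $U\in\cH$ and $\cE(U)\le\liminf_n\cD(U_n)$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the real span of the functions $\cos Z(f)$ and $\sin Z(f)$ with
$f\in\cS$. It is dense in $L^2(\mu)$. For $G\in\mathcal C$, write $G$ also for $G(Z^n)$,
and put $\varphi^{n,G}_x=\sqrt n\,E[G\,\partial_xU_n]$. Then
\[
\varphi^{n,G}_x-\varphi^{n,G}_y=\sqrt n\,E[G\,\partial_{xy}U_n]
+\sqrt n\,E[G(\eta_y-\eta_x)\partial_x\partial_yU_n].
\]
The average of $G(\eta_y-\eta_x)$ over $\eta_x$ and $\eta_y$ equals
\[
(\rho_y-\rho_x)G^{01}-\rho_x(1-\rho_y)\partial_{xy}G=O(n^{-3/2}|x-y|).
\]
So the second term above is $O(n^{-1}|x-y|\,\|\partial_xU_n\|)$. Its contribution to
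$\fe_n$ is $O(\cN(U_n)/n)=o(1)$.

If $G_1,\dots,G_m\in\mathcal C$ are orthonormal in $L^2(\mu)$, their Gram matrix under
$\nu$ tends to the identity. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\chi\sum_{j=1}^m\fe_n(\varphi^{n,G_j})\le\cD(U_n)+o(1).
\end{equation}
To identify the limit, note that
$E[G\,\partial_xU_n]=E[U_n\omega_x(G-\zeta_x\partial_xG)]$. Also
\[
\omega_x\zeta_x=1+(1-2\rho_x)\omega_x,\qquad
\sqrt n\,\partial_xG=DG(x/n)+O(n^{-1/2}).
\]
By \eqref{eq:weak}, for $k\in\cS$,
\[
\langle\varphi^{n,G},k\rangle_n\to E_\mu[U\,D_k^*G],\qquad
D_k^*G:=\chi^{-1}Z(k)G-\langle DG,k\rangle .
\]
By \eqref{eq:bessel} and Lemma \ref{lem:one}, $\varphi^{n,G}$ thus converges weakly to
some $\varphi^G\in\cV$, and $\chi\sum_j\fe(\varphi^{G_j})\le\liminf_n\cD(U_n)$. Hence the
linear map $G\mapsto\varphi^G$ is Hilbert--Schmidt from $L^2(\mu)$ to $\cV$. It has the
form $G\mapsto E_\mu[GX]$, where $X\in L^2(\mu;\cV)$ and
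$\chi E_\mu\fe(X)\le\liminf_n\cD(U_n)$.

We have shown that $E_\mu[UD_k^*G]=E_\mu[G\langle X,k\rangle]$ for $G\in\mathcal C$.
Taking $G=\Psi_{tf}$ and differentiating at $t=0$ extends this to polynomials $G$.
Comparing chaos expansions gives $DU=X$.
\end{proof}

\subsection{The limiting equation}
Fix $f\in\cS$ and write $\Psi=\Psi_f$. By the definition of $U_n$,
\begin{equation}\label{eq:resn}
\lambda E[U_n\Psi]-E[U_nL_n\Psi]=\EE[\Xi(Z^n)\Psi(Z^n_s)].
\end{equation}
With $\Gamma_n=\Gamma(Z^n(f))\lesssim1$, Taylor's formula gives
\[
L_n\Psi=\Psi\big[iL_nZ^n(f)-\tfrac12\Gamma_n+O(n^{-1/2})\big].
\]
We have $\cD(U_n\Psi)\lesssim\cD(U_n)+\fe_n(f)\|U_n\|^2\lesssim1$. So by \eqref{eq:pol},
negligible terms do not contribute in the limit. We treat the other terms in turn.

\emph{The bracket.} By \eqref{eq:Gamma}, $E[\Gamma_n]\to2\chi\fe(f)$. The bulk part of
$\Gamma_n$ changes by $O(1/n)$ when one coordinate is flipped, so its variance is
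$O(1/n)$. The centred reservoir part has the form \eqref{eq:bdry}. Hence
$E[U_n\Psi\Gamma_n]\to2\chi\fe(f)E_\mu[U\Psi]$.

\emph{The symmetric term.} Let $\psi^n_x=\sqrt n\,E[U_n\Psi\zeta_x]$. By \eqref{eq:psi},
$\fe_n(\psi^n)$ is bounded. By \eqref{eq:weak}, $\psi^n$ converges weakly to
$\chi E_\mu[D(U\Psi)]$. Lemma \ref{lem:one}(c) gives
\[
E[U_n\Psi Z^n(A_nf)]\to\chi\,\fe\big(E_\mu[\Psi DU],f\big)+i\chi\fe(f)E_\mu[U\Psi].
\]
The bracket and the symmetric term together thus contribute
$-i\chi\fe(E_\mu[\Psi DU],f)=-\cE(U,\Psi)$ to $E[U_nL_n\Psi]$.

\emph{The linear terms.} By \eqref{eq:gk}, they contribute the second term of
\eqref{eq:B}.

\emph{The quadratic term.} It is negligible under (H1). Under (H2), let
$\ell=\lfloor\delta n\rfloor$. The part of $w_f$ with $|x-y|>\ell$ has squared norm
$O(n\ell^{1-2\gamma})=o(1)$. The sums $\sum_{|z-x|\le\ell}w_f(x,z)$ are bounded, and
tend to $-\kappa f'(u)$ as $x/n\to u\in(0,1)$. So $nw_f^\ell\to-\kappa f'\iota_\delta$ in
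$L^2((0,1)^2)$. By Proposition \ref{prop:BG} and \eqref{eq:pol},
\[
\limsup_n\big|E[U_n\Psi Q(w_f)]+\kappa E_\mu[U\Psi\cQ_\delta(f)]\big|
\lesssim\delta^{(\gamma-1)/2}.
\]

Letting $\delta\to0$, we conclude that \eqref{eq:resn} converges to \eqref{eq:res}.

A general bounded $\Xi$ is a limit in probability of uniformly bounded functions of
the kind considered so far. By \eqref{eq:Un} and Lemma \ref{lem:liminf}, the
corresponding densities are bounded in $\cH$. They converge weakly in $\cH$ to the
density associated with $\Xi$, and \eqref{eq:res} passes to the limit. So $Z$ is a
finite energy solution.

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:eq}}\label{sub:end}
Taking $\mu_n=\nu$ gives a solution with initial law $\mu$. It is unique by
Proposition \ref{prop:uniq}. If $d\fm/d\mu$ is bounded, then $\PP_\fm$ satisfies
Definition \ref{def:sol}, so it is the unique solution with initial law $\fm$. With
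Proposition \ref{prop:tight}, this proves the convergence when $d\mu_n/d\nu$ is
uniformly bounded.

In general, note that $\|d\nu_b^n/d\nu\|^2=\prod_x(1+h_x^2/(n\chi_x))\lesssim1$. So
$(\mu_n)$ is contiguous to $\nu$, and the densities $p_n=d\mu_n/d\nu$ are uniformly
integrable. Let $\mu_n^K$ be the normalisation of $\min\{p_n,K\}\nu$. For large $n$ its
total variation distance to $\mu_n$ is at most $\epsilon_K$, where $\epsilon_K\to0$ as
$K\to\infty$.

Any subsequence has a further subsequence along which the law of $Z_0^n$ under
$\mu_n^K$ converges. The limit $\fm^K$ has a bounded density and lies within
$\epsilon_K$ of $\fm$. Hence $\fm\ll\mu$. Along the same subsequence the path laws
converge to $\PP_{\fm^K}$, which lies within $\epsilon_K$ of $\PP_\fm$. Letting
$K\to\infty$ proves the convergence. The Markov property is preserved by multiplying
$\PP_\mu$ by a function of $Z_0$.

It suffices to prove \eqref{eq:path} under $\PP_\mu$. For $f\in C_c^\infty(0,1)$,
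Riemann sums give $A_nf\to Af$ in $L^2$. By Lemma \ref{lem:time} and the discussion of
$\Gamma_n$ above, the bracket of the Dynkin martingale converges to $2\chi\fe(f)t$ in
every $L^p$. The same lemma removes the negligible terms. Under (H2), it lets us
replace $Q(w_f)$ by $Q(w_f^{\lfloor\delta n\rfloor})$ in the time integral, with an
error $O(\delta^{(\gamma-1)/2})$ in every $L^p$. The remaining terms converge jointly
with $Z^n$, by the approximation described after \eqref{eq:weak}. Let $n\to\infty$ and
then $\delta\to0$. We find that the limit in \eqref{eq:path} exists, and that
\eqref{eq:path} is a continuous martingale with bracket $2\chi\fe(f)t$. L\'evy's
theorem completes the proof.

For the corollary, only the identification under (H1) remains. There $\fB=-\cE$. The
Gaussian process in the statement is the reversible Markov process with Dirichlet
form $(\cE,\cH)$. Its resolvent maps $L^2(\mu)$ into $\cH$ and satisfies
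\eqref{eq:res}, so it is the finite energy solution. \qed

\section{The steady state}\label{sec:ness}

We now prove Theorem \ref{thm:ness}.

\subsection{Existence}
Let $p_n=d\pi_n/d\nu$. Since $L_n^*p_n=0$, Proposition \ref{prop:energy} and Lemma
\ref{lem:HO} give $\cN(p_n)\lesssim\|p_n\|^2$. Let $\Pi_K$ be the projection onto
polynomials of degree at most $K$. Expanding in products of the $\zeta_x$ gives
$\|p_n-\Pi_Kp_n\|^2\le\cN(p_n)/K$. So $\|p_n\|\le2\|\Pi_Kp_n\|$ for some fixed $K$.
Bonami's inequality, duality and interpolation give
\[
\|\Pi_Kp_n\|\lesssim\|p_n\|_{L^{4/3}(\nu)}\le\|p_n\|_{L^1(\nu)}^{1/2}\|p_n\|^{1/2}=\|p_n\|^{1/2}.
\]
Hence $\|p_n\|\lesssim1$. As $d\nu/d\nu_b^n$ is bounded in $L^2(\nu_b^n)$, the sequence
$(\pi_n)$ is contiguous to $(\nu_b^n)$. The laws of $Z_0^n$ under $\pi_n$ are tight, and
each limit point has a density in $L^2(\mu)$. By Theorem \ref{thm:main}, each limit
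point is invariant. It remains to prove positivity and uniqueness.

\subsection{Positivity and uniqueness}
For $p\in L^1(\mu)$, let $P_t^*p$ be the density of the measure
$\EE[p(Z_0)\one_{\{Z_t\in\cdot\}}]$ under $\PP_\mu$. It exists because $\|p^n_t\|$ is
bounded in $n$. The map $P_t^*$ is linear and positive, and it preserves integrals.
The next lemma uses a logarithmic estimate in the spirit of \cite{BR}.

\begin{lem}\label{lem:pos}
If $p$ is a bounded probability density and $\lambda>C_0$, then
$U=\lambda\int_0^\infty e^{-\lambda t}P_t^*p\,dt$ is positive $\mu$-a.e.
\end{lem}

\begin{proof}
Approximating $p$ by continuous cylinder functions, choose uniformly bounded
probability densities $u_n$ under which $Z^n$ converges to $p\mu$. Let
$U_n=\lambda(\lambda-L_n^*)^{-1}u_n$, which is positive by irreducibility. We have
$E[U_n]=1$, $\|U_n\|\lesssim1$ and $L_n^*U_n\le\lambda U_n$, and \eqref{eq:weak} holds.

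Put $H=\log U_n$ and $\Delta=H(\eta)-H(\eta')$. Then
\[
\lambda\ge E[U_nL_n(1/U_n)]
=E\Big[\sum_{\eta'}\kc(\eta,\eta')(e^\Delta-1-\Delta)\Big]-E[H\,L_n^*1].
\]
Since $q\ge c_0q^s$, the weights $\nu(\eta)\kc(\eta,\eta')$ and
$\nu(\eta')\kc(\eta',\eta)$ are comparable. Pair the two transitions and use
$e^\Delta+e^{-\Delta}-2\ge\Delta^2$. With \eqref{eq:Gamma}, this shows that the first
term on the right is at least $c_1\cD(H)$ for some $c_1>0$.

Also $\operatorname{Var}(H)\le\cN(H)\lesssim\cD(H)$ and $E[L_n^*1]=0$. So \eqref{eq:pol}
and Proposition \ref{prop:energy} bound the second term by $C\cD(H)^{1/2}$. It follows
that $\cD(H)$ and $\operatorname{Var}(H)$ are bounded.

By the Paley--Zygmund inequality, $\nu(U_n\ge1/2)$ is bounded below. Hence
$E[H]\ge-C$. By Chebyshev's inequality, $\nu(U_n<\epsilon)\le\varrho(\epsilon)$, where
$\varrho(\epsilon)\to0$ as $\epsilon\to0$. Now \eqref{eq:weak} gives
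\[
E_\mu[U\Phi]\ge\epsilon\big(E_\mu[\Phi]-\varrho(\epsilon)\big)
\]
for continuous cylinder functions $\Phi$ with values in $[0,1]$. By approximation this
holds for $\Phi=\one_{\{U=0\}}$. So $\mu(U=0)\le\varrho(\epsilon)$ for every $\epsilon$.
\end{proof}

Let $p\in L^1(\mu)$ be nonnegative, nonzero and invariant. Then
$p\ge\lambda\int_0^\infty e^{-\lambda t}P_t^*\min\{p,1\}\,dt$, so $p>0$ a.e.\ by Lemma
\ref{lem:pos}.

Now let $v$ be the difference of two invariant probability densities. We have
$P_t^*|v|\ge|v|$, and both sides have the same integral. So $|v|$ is invariant, and
hence so are $v^+$ and $v^-$. They have equal integrals, and each is either zero or
positive a.e. Since $v^+v^-=0$, both vanish. This proves uniqueness, and with it the
convergence of the whole sequence. \qed

\appendix

\section{Uniqueness of finite energy solutions}\label{app:uniq}

In this appendix $E$ and $\|\cdot\|$ refer to $\mu$, and $U=\sum_kU_k$ is the chaos
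expansion. We have $\cE(U)=\sum_k\cE(U_k)$. Let $\cH_+$ be the space with squared norm
$\|v\|^2+\sum_kk\,\cE(v_k)$. Polynomials in the variables $Z(f)$, $f\in\cS$, are dense
in $\cH$ and in $\cH_+$. The map $t\mapsto\Psi_{tf}$ is smooth with values in $\cH_+$.
Differentiating at $0$ and polarising, we see that the $\Psi_f$ span a dense subspace
of the complexification of $\cH_+$.

\subsection{Extension of $\fB$}
Suppose that $\kappa\ne0$, and extend functions in $\cV$ by zero. A symmetric
$\varphi\in\cV\otimes L^2$ belongs to $H^{\gamma/2}(\R^2)$. Its trace on the diagonal
therefore belongs to $H^{(\gamma-1)/2}(\R)$. For $f\in\cV$ we have
$f'\in H^{\gamma/2-1}(\R)$. The two exponents add up to $\gamma-3/2\ge0$, so
\begin{equation}\label{eq:T}
\cT(\varphi,f):=\int\varphi(u,u)f'(u)\,du\quad\text{satisfies}\quad
|\cT(\varphi,f)|\lesssim\|\varphi\|_{\cV\otimes L^2}\,\fe(f)^{1/2}.
\end{equation}
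The map $t\mapsto\varphi(\cdot,\cdot+t)$ is continuous with values in $L^2(\R)$. Hence
$\iint\varphi f'\iota_\delta\to\cT(\varphi,f)$ for $f\in\cS$.

Multiplication by $\Psi_f$ is bounded on $\cH$. So $E[D^2(U\Psi_f)]$, understood as
twice the second chaos kernel of $U\Psi_f$, lies in $\cV\otimes L^2$ and depends
continuously on $U\in\cH$. The limit in \eqref{eq:B} therefore exists. It equals
$\chi^2\cT(E[D^2(U\Psi_f)],f)$, and $\fB(\cdot,\Psi_f)$ is continuous on $\cH$.

For polynomial $U$ and $v=\Psi_f$, Gaussian integration by parts gives
\begin{equation}\label{eq:Bext}
\fB(U,v)=-\cE(U,v)+E[U\langle g,Dv\rangle]+\kappa\fB_1(U,v)+\kappa\fB_2(U,v),
\end{equation}
where
\begin{align*}
\fB_1(U,v)&=-2\chi E\langle DU,h\,(Dv)'\rangle+\chi E\Big[U\int h'(u)D^2v(u,u)\,du\Big],\\
\fB_2(U,v)&=\chi^2E\big[\cT(D^2v,DU)-\cT(D^2U,Dv)\big].
\end{align*}
Here we used $2\int hff'=-\int h'f^2$, $\int f^2f'=0$ and
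\[
D^2(U\Psi_f)(u,u)=\Psi_f\big[D^2U(u,u)+2iDU(u)f(u)-Uf(u)^2\big].
\]

\emph{The form $\fB_2$.} It is antisymmetric and couples only neighbouring chaoses.
Since $\chi^2E\|D^2v_k\|_{\cV\otimes L^2}^2=(k-1)\cE(v_k)$, the bound \eqref{eq:T} gives
\begin{equation}\label{eq:sector}
|\fB_2(U_{k\pm1},v_k)|\lesssim\sqrt k\,\cE(U_{k\pm1})^{1/2}\cE(v_k)^{1/2}.
\end{equation}
So $\fB_2$ is bounded on $\cH\times\cH_+$.

\emph{The form $\fB_1$.} Its first term is bounded on $\cH\times\cH$, because
$\gamma\ge1$. For $U=v$ that term equals $\chi E\int h'(DU)^2$. Morrey's inequality gives
$\varphi(u)^2\lesssim u^{\gamma-1}\fe(\varphi)$ for $\varphi\in\cV$. Therefore
\begin{equation}\label{eq:hopf}
\Big|\int h'\varphi\psi\Big|\le\vartheta\,\fe(\varphi)^{1/2}\fe(\psi)^{1/2},\qquad
\vartheta=C|h_+-h_-|\sigma^{\gamma-1},
\end{equation}
with $C$ independent of $\sigma$.

For the second term, let $(e_j)$ be an orthonormal basis of $(\cV,\fe)$. Then
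\[
E\Big[U\int h'(u)D^2v(u,u)\,du\Big]=\sum_jE\big[(D^*_{h'e_j}U)\,\fe(Dv,e_j)\big].
\]
Recall that $\|D_k^*U\|^2=\chi^{-1}\langle k,k\rangle\|U\|^2+E\langle DU,k\rangle^2$. Point
evaluations are uniformly bounded on $\cV$, so $\sum_je_j(u)^2\le C$. By \eqref{eq:hopf},
$\sum_j\langle DU,h'e_j\rangle^2\le\vartheta^2\fe(DU)$. The Cauchy--Schwarz inequality now
bounds the second term of $\fB_1$ by
$(C\|U\|^2+\vartheta^2\cE(U))^{1/2}\cE(v)^{1/2}$. Thus $\fB_1$ is bounded on
$\cH\times\cH$, and
\begin{equation}\label{eq:B1}
|\fB_1(U,U)|\le2\vartheta\,\cE(U)+C\|U\|\,\cE(U)^{1/2}.
\end{equation}

By density, \eqref{eq:Bext} extends $\fB$ to a bounded form on $\cH\times\cH_+$. If
$\kappa=0$ the same is true, with only the first two terms present.

\subsection{Proof of Proposition \ref{prop:uniq}}
Choose $\sigma$ so that $|\kappa|\vartheta\le1/8$. Suppose that $U\in\cH$ solves
\eqref{eq:res} with right-hand side zero. Then $\lambda E[Uv]=\fB(U,v)$ for all
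$v\in\cH_+$. Take $v=\sum_{k\le M}U_k$. By antisymmetry and \eqref{eq:sector},
\[
|\fB_2(U,v)|=|\fB_2(U_{M+1},U_M)|\lesssim\sqrt M\big(\cE(U_M)+\cE(U_{M+1})\big).
\]
The right side tends to zero along a subsequence, because $\sum_M\cE(U_M)<\infty$. The
other terms of \eqref{eq:Bext} are continuous on $\cH\times\cH$. Passing to the limit
and using \eqref{eq:B1},
\[
\lambda\|U\|^2\le-\tfrac34\cE(U)+C\|U\|\,\cE(U)^{1/2}\le C'\|U\|^2 .
\]
So $U=0$ whenever $\lambda>C'$.

It follows that, for large $\lambda$, the density $U$ in Definition \ref{def:sol} is
determined by the signed measure $\EE[\Xi\one_{\{Z_s\in\cdot\}}]$. Laplace transforms
determine continuous functions, so this measure determines $\EE[\Xi\Psi_f(Z_t)]$ for
all $t\ge s$. By induction on the number of times, the initial law determines all
finite-dimensional distributions. If $\EE[\Xi\mid Z_s]=0$, the same argument gives
$\EE[\Xi\Psi_f(Z_t)]=0$ for $t\ge s$. This is the Markov property. \qed

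\section{Discrete convergences}

\begin{lem}\label{lem:one}
The forms $\fe_n$ have the following properties.
\begin{itemize}
\item[(a)] $\langle\varphi,\varphi\rangle_n\lesssim\fe_n(\varphi)$. If $\gamma>1$ and
$\beta\ge0$, then also
\[
|\varphi_x-\varphi_y|^2\lesssim(|x-y|/n)^{\gamma-1}\fe_n(\varphi),\qquad
\varphi_1^2+\varphi_{n-1}^2\lesssim n^{\beta+1-\gamma}\fe_n(\varphi).
\]
The constants do not depend on $h$.
\item[(b)] $\fe_n(f)\to\fe(f)$ for $f\in\cS$.
\item[(c)] Suppose that $\fe_n(\varphi^n)$ is bounded and that $\varphi^n\to\varphi$ weakly
in $L^2$. Then $\varphi\in\cV$, $\fe(\varphi)\le\liminf_n\fe_n(\varphi^n)$, and
$\fe_n(\varphi^n,f)\to\fe(\varphi,f)$ for $f\in\cS$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R(x)=\sum_{z\ge x}\ks(z)\asymp x^{-\gamma}$. Then
\[
V_n(x)=\alpha n^{\gamma-\beta^+}\big(R(x)+R(n-x)\big)\asymp n^{-\beta^+}V(x/n),
\qquad\beta^+=\max\{\beta,0\}.
\]
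For $\beta\le0$, $V_n\to\alpha V$ locally uniformly in $(0,1)$. For $\gamma>1$,
$\sum_{x\ge1}R(x)=m_s$.

(a) Let $\gamma>1$ and $\beta\ge0$, and let $J\subset J'$ be intervals of $\Lambda_n$ with
$|J'|\le3|J|$. The squared difference between the averages of $\varphi$ over $J$ and
$J'$ is at most
\[
C|J'|^{-2}\sum_{x,y\in J'}(\varphi_x-\varphi_y)^2\lesssim(|J'|/n)^{\gamma-1}\fe_n(\varphi).
\]
Halving $[x,y]$ repeatedly towards each endpoint gives the H\"older bound. The bound
at the endpoints follows from $V_n(1)=V_n(n-1)\gtrsim n^{\gamma-\beta}$. These two bounds
imply the first claim for $\beta>0$. For $\beta\le0$ it follows from $V_n\gtrsim1$.

(b) The bulk term is $n^{\min\{\beta,0\}}$ times a Riemann sum for $\fe_0(f)$, whose
integrand is $O(|u-v|^{1-\gamma})$. If $\beta=\gamma-1>0$, the measures
$n^{-1}\sum_xV_n(x)\delta_{x/n}$ converge weakly to $\alpha m_s(\delta_0+\delta_1)$. In the
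other cases $Vf^2$ is bounded, and dominated convergence applies.

(c) Restrict the bulk term to $|u-v|\ge\delta$ and the potential term to
$[\delta,1-\delta]$. The weights then converge uniformly. Weak lower semicontinuity,
followed by $\delta\to0$, gives the lower bounds $\fe_0(\varphi)$ for the bulk term when
$\beta\ge0$, and $\alpha\int V\varphi^2$ for the potential term when $\beta\le0$.

If $\beta>0$, then (a) and the Arzel\`a--Ascoli theorem show that $\varphi^n\to\varphi$
uniformly. For $\beta<\gamma-1$, (a) gives $\varphi(0)=\varphi(1)=0$. For
$\beta=\gamma-1$, the potential term converges to
$\alpha m_s(\varphi(0)^2+\varphi(1)^2)$. This proves the first two claims.

Finally, apply the lower bound to $\varphi^n+tf$ and use (b). For all $t\in\R$ we get
$\liminf_n2t\,\fe_n(\varphi^n,f)\ge2t\,\fe(\varphi,f)-C$. Let $t\to\pm\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:nonuniq}}\label{app:nonuniq}

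By \cite[Propositions A.1 and C.1]{CG}, $A_0$ maps $\cS_{\rm CG}$ into $L^2$. Let
$\tilde A$ be any nonnegative self-adjoint extension of $A_0$. The stationary
Ornstein--Uhlenbeck process with covariance $\chi\langle f_1,e^{-|t-s|\tilde A}f_2\rangle$
solves \eqref{eq:CG}. Different extensions give different covariances, so it suffices
to find two of them.

Let $0<\beta\le\gamma-1$ and $f\in\cS_{\rm CG}$. The truncations to $|u-v|\ge\epsilon$ of
the integral defining $\LL f(u)$ are bounded by the integrable function
$C\min\{u,1-u\}^{1-\gamma}$. Every $\varphi\in H^{\gamma/2}(0,1)$ is bounded. Symmetrising
the truncated integral and letting $\epsilon\to0$ gives
$\fe_0(f,\varphi)=-\langle\LL f,\varphi\rangle$. So $A_0$ is extended by the operator of
$\fe_0$ on $H^{\gamma/2}(0,1)$, and also by the operator of $\fe_0$ on the functions that
vanish at $0$ and $1$. The first annihilates constants and the second is injective.

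Let $\beta=0$ and $\alpha=1$. Then $A_0f$ is a positive multiple of the restriction to
$(0,1)$ of $(-\Delta)^{\gamma/2}\bar f$, where $\bar f$ is the extension of $f$ by zero.
The function $w(u)=(u(1-u))^{\gamma/2-1}$ satisfies $(-\Delta)^{\gamma/2}\bar w=0$ in
$(0,1)$ \cite{Dy}. It belongs to $L^2$ because $\gamma>1$. Thus
$\langle w,A_0f\rangle=0$ for $f\in C_c^\infty(0,1)$.

For $f\in\cS_{\rm CG}$ we have $\bar f\in H^\gamma(\R)$. By dilation and mollification,
$\bar f$ is a limit in $H^\gamma(\R)$ of functions in $C_c^\infty(0,1)$. So
$\langle w,A_0f\rangle=0$ for all $f\in\cS_{\rm CG}$, that is, $w\in\ker A_0^*$. Since
$A_0$ is bounded below by a positive constant, its Friedrichs extension is injective.
Its Krein extension is nonnegative and self-adjoint, with kernel $\ker A_0^*\ne\{0\}$
\cite{AS}. These two extensions are different. \qed

\end{document}
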